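\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}{Remark}
\def\CC{\mathbb{C}}
\def\CCI{\overline{\CC}}
\def\NN{\mathbb{N}}
\def\DD{\mathbb{D}}
\def\cZ{\mathcal{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title{A Carleson--Jones--Yoccoz theorem for fibered polynomial maps and polynomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the basin of infinity of a bounded sequence of polynomials is a John domain. For a fibered polynomial map, the basins are uniformly John if and only if the map is semi-hyperbolic and the filled Julia sets vary continuously. A single basin is John if and only if this holds over the orbit closure of its base point. The continuity cannot be omitted, even for a hyperbolic semigroup with two generators. Semi-hyperbolicity by itself is equivalent to a uniform John condition at the points of the Julia sets, and it implies that these sets are holomorphically removable. For fibered rational maps, we characterize semi-hyperbolicity by the doubling property of the fiberwise measures, and also by porosity combined with a lower mass bound.
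\end{abstract}

\section{Introduction}

Carleson, Jones and Yoccoz \cite{CJY} proved that the basin of infinity of a polynomial is a John domain exactly when the polynomial is semi-hyperbolic. For extensions to a single rational map, see \cite{Mi} and \cite{RL}. Random iteration, polynomial semigroups and skew products raise the same question for compositions of varying polynomials. Their common framework is that of fibered maps (\cite{Se1}, \cite{Jo}).

In this framework, as far as we know, only sufficient conditions have been given. Sester \cite{Se2} treated non-recurrent quadratic maps with connected Julia sets. Sumi's Theorem 1.12 in \cite{S2} asserts that the basins of a semi-hyperbolic fibered polynomial map are uniformly John in two cases: (a) all the Julia sets are connected; (b) the fiber maps are locally constant on the base, and the escaping critical points keep a definite distance from the Julia sets.\footnote{Statements and numbering follow the arXiv version of \cite{S2}. The journal statement was amended in \cite{S3}, and we make no claim about the wording given there.}

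We give a necessary and sufficient condition, with no assumption on connectedness or on the dependence on the base ({\bf Theorem~\ref{john}}). We then remove the uniformity from the question and characterize the individual fibers whose basin is John ({\bf Theorem~\ref{single}}). The criterion contains case (a), whereas (b) turns out to be insufficient ({\bf Example~\ref{example}}). Every semi-hyperbolic polynomial map does satisfy the John condition for curves starting on the Julia sets, and this property characterizes semi-hyperbolicity ({\bf Theorem~\ref{carrot}}).

These results rest on a theorem for fibered rational maps ({\bf Theorem~\ref{porosity}}), which provides a converse to the porosity theorem \cite[Theorem 1.16]{S2}. Its models for a single map are the following. Ha\"{\i}ssinsky and Pilgrim \cite{HP} showed that semi-hyperbolicity makes the measure of maximal entropy doubling. Rivera-Letelier \cite{RL} proved the converse. He also identified the lower mass bound with the topological Collet--Eckmann condition, and used porosity together with that condition to exclude recurrent critical points. We borrow from him the idea that porosity forbids high degree. His proofs use the recurrence of critical orbits and nice couples, and we replace these by rescaling limits.

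The results are stated in Sections~\ref{resf} and \ref{ress}, and proved in Section~\ref{proofs}.

\subsection{Results on fibered rational maps}\label{resf}

We work on trivial bundles, with fiber maps of degree at least two.

\medskip
\noindent{\bf Notation:} $D(z,r)$ is a Euclidean disk and $\DD=D(0,1)$. For $z\in\CCI$, let $T_z$ be a rotation of the sphere with $T_z(0)=z$. We put $B(z,r)=T_z(D(0,r))$, the spherical disk of radius $2\arctan r$.

\begin{df}
Let $X$ be a compact metric space and $g:X\to X$ a continuous map. A {\bf fibered rational map} is a continuous map $f(x,z)=(g(x),f_x(z))$ of $X\times\CCI$, where each $f_x$ is rational of degree $d(x)\ge2$. We write
\[
f_x^n=f_{g^{n-1}(x)}\circ\cdots\circ f_x,\qquad d_n(x)=\deg f_x^n,\qquad d_*=\max_X d .
\]
The Julia set $J_x$ is the set where $(f_x^n)_n$ is not normal, and $\tilde J$ is the closure of $\{(x,z)\mid z\in J_x\}$. We denote by $\mu_x$ the equilibrium measure on $J_x$ (Section~\ref{fund}).

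The map $f$ is {\bf semi-hyperbolic} if for each $(y,p)\in\tilde J$ there are a neighborhood $U$ of $y$ and numbers $s>0$, $N$ such that, whenever $g^n(x)\in U$, the degree of $f_x^n$ on each component of $(f_x^n)^{-1}(B(p,s))$ is at most $N$.

A set $J$ is {\bf $\kappa$-porous} if each $B(z,r)$ with $z\in J$ and $0<r\le1$ contains a disk $B(z',\kappa r)$ disjoint from $J$.
\end{df}

\begin{thm}[\bf Doubling and porosity]\label{porosity}
For a fibered rational map $f$, the following are equivalent.
\begin{enumerate}
\item[(1)] $f$ is semi-hyperbolic.
\item[(2)] There is $C$ such that $\mu_x(B(z,2r))\le C\mu_x(B(z,r))$ for all $x\in X$, $z\in J_x$ and $r>0$.
\end{enumerate}
If $J_x\ne\CCI$ for every $x$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] There are $\kappa,b,\alpha>0$ such that every $J_x$ is $\kappa$-porous and
\begin{equation}\label{mass}
\mu_x(B(z,r))\ge br^\alpha\qquad(x\in X,\ z\in J_x,\ 0<r\le1).
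\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
Condition (C1) of \cite{S2}, which asks for uniformly attracted disks, is not assumed. The bound (\ref{mass}) cannot be dropped from (3), since parabolic Julia sets can be porous (see \cite{RL}).
\end{rem}

\begin{df}
If every $f_x$ is a polynomial, $f$ is a {\bf fibered polynomial map}. We then put $A_x=\{z\in\CCI\mid f_x^n(z)\to\infty\}$ and $K_x=\CCI\setminus A_x$.

For $c\ge1$, a {\bf $c$-carrot} with vertex $w\in\CC$ is the union of the disks $D(\zeta,|\zeta-w|/c)$, where $\zeta$ runs over the finite points of a curve from $w$ to $\infty$. A domain $V\ni\infty$ is a {\bf $c$-John domain} if each finite point of $V$ is the vertex of a $c$-carrot in $V$.
\end{df}

\begin{thm}[\bf Johnness]\label{john}
For a fibered polynomial map $f$, the following are equivalent.
\begin{enumerate}
\item[(1)] There is $c$ such that every $A_x$ is a $c$-John domain.
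\item[(2)] $f$ is semi-hyperbolic, and $x\mapsto K_x$ is continuous in the Hausdorff metric.
\item[(3)] $f$ is semi-hyperbolic, and if $v_k\in A_{x_k}$ are critical points of $f_{x_k}$ with $(x_k,v_k)\to(x,v)$, then $v\notin\Int K_x$.
\end{enumerate}
\end{thm}

\begin{thm}[\bf Johnness of one fiber]\label{single}
Let $f$ be a fibered polynomial map, $x_0\in X$, and $X_0=\overline{\{g^n(x_0)\mid n\ge0\}}$. Then $A_{x_0}$ is a John domain if and only if the restriction of $f$ to $X_0\times\CCI$ satisfies the conditions of Theorem~\ref{john}.
\end{thm}

\begin{rem}
When all the $J_x$ are connected, no finite critical point escapes. In this case uniform Johnness is therefore equivalent to semi-hyperbolicity.
\end{rem}

\begin{thm}[\bf Carrots at Julia points]\label{carrot}
A fibered polynomial map is semi-hyperbolic if and only if there is $c$ such that, for every $x$, each point of $J_x$ is the vertex of a $c$-carrot in $A_x$. In that case every $J_x$ is holomorphically removable: a homeomorphism of $\CCI$ that is holomorphic off $J_x$ is a M\"obius map.
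\end{thm}

\subsection{Results on polynomial semigroups}\label{ress}

Let $\Gamma$ be a family of polynomials of degree at least two that is compact for uniform convergence on $\CCI$. Let $X=\Gamma^{\NN}$, let $g$ be the shift, and let $f_x$ be the first term of $x$. This is the fibered map associated with the semigroup generated by $\Gamma$. Thus Theorem~\ref{single} applies to every sequence of such polynomials with bounded degrees, bounded coefficients, and leading coefficients bounded away from zero.

\begin{cor}[\bf Dichotomy]\label{dich}
Either the $A_x$, $x\in\Gamma^{\NN}$, are all John domains with one constant, or $A_x$ is John for no $x$ with dense orbit. In the second case, if the terms of $x$ are drawn independently from a distribution with support $\Gamma$, then $A_x$ is almost surely not John.
\end{cor}

\begin{ex}\label{example}
Let $\Gamma=\{h_1,h_2\}$, where $h_1(z)=z^2$ and $h_2(z)=z^2+10$. The associated map is hyperbolic and satisfies hypothesis (b) above, but its basins are not uniformly John. In fact, $A_x$ is John if and only if the maximal finite blocks of consecutive $h_1$'s in $x$ have bounded length.
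\end{ex}

\section{Tools and Proofs}\label{proofs}

We pass to subsequences without changing notation. The letter $C$ stands for varying uniform constants, and $A\asymp B$ means $C^{-1}\le A/B\le C$. Hurwitz's theorem is often used in this form: if $\Phi_k\to E$ locally uniformly, $E$ is non-constant and $w_k\to E(\zeta)$, then for large $k$ we have $w_k=\Phi_k(\zeta_k)$ with $\zeta_k\to\zeta$.

\subsection{Fundamental properties and potential theory}\label{fund}

We have $f_x^{-1}(J_{g(x)})=J_x$ and $f(\tilde J)\subset\tilde J$. Let $\omega$ be the normalized spherical area form. Write $d(x)^{-1}f_x^*\omega=\omega+dd^c\varphi_x$ with $\varphi_x(z)$ continuous in $(x,z)$, and put
\[
u_x=\sum_{n\ge0}d_n(x)^{-1}\varphi_{g^n(x)}\circ f_x^n,\qquad \mu_x=\omega+dd^cu_x .
\]
Then $u_x(z)$ is continuous in $(x,z)$, the measure $\mu_x$ is a probability measure with support $J_x$, and $(f_x^n)^*\mu_{g^n(x)}=d_n(x)\mu_x$ (\cite{Jo}, \cite[Proposition 2.2]{S2}). Here $\Phi^*\mu(S)=\int\sharp(S\cap\Phi^{-1}(w))\,d\mu(w)$. The continuity of the potentials gives (P1)--(P3) below.
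\begin{itemize}
\item[(P1)] The $\mu_x$ have no atoms, and $\sup_{x,z}\mu_x(B(z,r))\to0$ as $r\to0$.
\item[(P2)] $x\mapsto\mu_x$ is weakly continuous, so $x\mapsto J_x$ is lower semicontinuous. The latter map is continuous exactly when $\{(x,z)\mid z\in J_x\}$ is closed. In that case $\inf\{\mu_x(B(z,s))\mid x\in X,\ z\in J_x\}>0$ for each $s>0$.
\item[(P3)] If meromorphic functions $\Phi_k$ converge locally uniformly to $E$ and $y_k\to y$, then $\Phi_k^*\mu_{y_k}\to E^*\mu_y$ against compactly supported continuous functions. The limit is zero if $E$ is constant.
\end{itemize}
By weak continuity, (\ref{mass}) implies that $x\mapsto J_x$ is continuous. We also use Sumi's theorem on uniform perfectness \cite[Theorem 1.6]{S2}, which needs no semi-hyperbolicity.
\begin{itemize}
\item[(P4)] There are $\lambda,s_0\in(0,1)$ such that $J_x$ meets $\overline B(p,s)\setminus B(p,\lambda s)$ whenever $p\in J_x$ and $0<s\le s_0$.
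\end{itemize}

In the polynomial case, fix $R\ge1$ with $|f_x(z)|\ge2|z|$ for all $x$ and $|z|\ge R$. The following facts are standard (\cite{Se1}, \cite{S2}). The set $A_x$ is a domain, $K_x\subset D(0,R)$, and $J_x=\partial K_x$. The Green function $G_x=\lim d_n(x)^{-1}\log^+|f_x^n|$ is jointly continuous on $X\times\CC$. It vanishes exactly on $K_x$, is harmonic elsewhere, and satisfies $G_{g(x)}\circ f_x=d(x)G_x$. It has a uniform positive lower bound on $|z|\ge R$. We put $\delta_x(w)=\dist(w,K_x)$.

\subsection{Distortion lemmas and limit functions}

\begin{lem}\label{normal}
Let $z_k\in J_{x_k}$, $n_k\ge0$, and let $(r_k)$ be a bounded positive sequence. Put $\Phi_k(\zeta)=f_{x_k}^{n_k}(T_{z_k}(r_k\zeta))$. If $d_{n_k}(x_k)\mu_{x_k}(B(z_k,Mr_k))$ is bounded, then $(\Phi_k)$ is normal in $D(0,M)$. If moreover $M>1$ and $d_{n_k}(x_k)\mu_{x_k}(\overline B(z_k,r_k))\ge1/2$, then no limit function is constant.
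\end{lem}

\begin{proof}
Normality is clear for bounded $n_k$, so assume $n_k\to\infty$. Define $\Psi_k$ like $\Phi_k$, with $n_k-m$ in place of $n_k$, and let $y_k=g^{n_k-m}(x_k)\to y$. For a fixed large $m$ we have $\Psi_k^*\mu_{y_k}(D(0,M))\le1/2$. It suffices to show that $(\Psi_k)$ is normal.

If it is not, Zalcman's lemma \cite{Z} gives affine rescalings of the $\Psi_k$ converging to a non-constant meromorphic function $E$ on $\CC$. By (P3), $E^*\mu_y(\CC)\le1/2$. But Picard's theorem and (P1) give $E^*\mu_y(\CC)\ge1$. The last assertion follows from (P3).
\end{proof}

\noindent{\bf Notation:} For $z\in J_x$ and $n\ge0$, we put
\[
r_n(z)=\sup\{r\mid d_n(x)\mu_x(B(z,r))\le\tfrac12\},\qquad
\Phi_{x,z,n}(\zeta)=f_x^n\bigl(T_z(r_n(z)\zeta)\bigr),
\]
and $\epsilon_n=\sup_{x,z}r_n(z)$. The dependence of $r_n(z)$ on $x$ is understood. Note that
\begin{equation}\label{half}
d_n(x)\mu_x(B(z,r_n(z)))\le\tfrac12\le d_n(x)\mu_x(\overline B(z,r_n(z))).
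\end{equation}

\begin{lem}\label{family}
Assume (2) of Theorem~\ref{porosity}. Then (\ref{mass}) holds, and the maps $\Phi_{x,z,n}$ form a normal family on $\CC$ without constant limits. Moreover, there are $a,\theta\in(0,1)$ and $N$ such that, for all $x$, $z\in J_x$ and $n\ge0$:
\begin{enumerate}
\item[(i)] the component of $(f_x^n)^{-1}(B(f_x^n(z),a))$ containing $z$ lies in $B(z,r_n(z))$, and $f_x^n$ has degree at most $N$ on it;
\item[(ii)] $\theta\le r_0(z)\le1/\theta$ and $\theta r_n(z)\le r_{n+1}(z)\le r_n(z)$. Also, $\epsilon_n\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
The bounds on $r_0$ follow from (P1). Iterating the doubling inequality gives (\ref{mass}), and hence $\epsilon_n\to0$. The assertion on the family follows from (\ref{half}), doubling and Lemma~\ref{normal}.

Suppose that (i) fails with $a=1/k$ and $N=k$, and let the corresponding maps $\Phi_k$ converge to $E$. Choose $s<1$ with $E(\zeta)\ne E(0)$ for $0<|\zeta|\le s$. For large $k$, the rescaled component lies in $D(0,s)$, and its degree is at most the local degree of $E$ at $0$. This is a contradiction.

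Finally, if $r_{n+1}/r_n\to0$ along a sequence, then (\ref{half}) and (P3) give a limit measure $E^*\mu_y$ with an atom at $0$. This contradicts (P1).
\end{proof}

The next lemma adapts the distortion argument of \cite{CJY}.

\begin{lem}\label{distort}
Let $f$ be semi-hyperbolic. There are $0<\rho'<\rho<1$ and $N$ with the following property. Let $p=f_x^n(z)$, $n\ge0$, with $(g^n(x),p)$ within distance $\rho$ of $\tilde J$. Let $W(s)$ be the component of $(f_x^n)^{-1}(B(p,s))$ containing $z$. Then:
\begin{enumerate}
\item[(i)] $\diam W(s)\to0$ as $s\to0$, uniformly in $x,z,n$;
\item[(ii)] $W(\rho)$ is simply connected and lies in $B(z,1)$, the degree of $f_x^n$ on it is at most $N$, and $d_n(x)\mu_x(W(\rho))<1/2$;
\item[(iii)] if $B(z,r)\not\subset W(\rho)$, then $W(\rho')\subset B(z,r/2)$.
\end{enumerate}
\end{lem}

\begin{proof}
By compactness of $\tilde J$, there are $\rho_1$ and $N$ such that the degree on $W(\rho_1)$ is at most $N$ whenever $(g^n(x),p)$ is within $\rho_1$ of $\tilde J$. By (P1), we may decrease $\rho_1$ so that $d_n(x)\mu_x(W(\rho_1))<1/2$.

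The complement of $W(\rho_1)$ has at most $N$ components. One of them, $Q$, has measure at least $1/(2N)$, so $\diam Q$ is bounded below by (P1). Pulling back the logarithmic metric of $B(p,\rho_1)\setminus B(p,s)$, we see that the family of curves joining $\overline{W(s)}$ to $Q$ has modulus at most $2\pi N/\log(\rho_1/s)$. For two continua in $\CCI$ with diameters bounded below, this modulus is bounded below. This proves (i).

Each $W_j=f_x^j(W(\rho))$, $0\le j\le n$, is a domain of the same kind, so all are uniformly small when $\rho$ is small. The domain $W_n$ is a disk. Suppose that $W_{j+1}$ is simply connected. A Jordan curve in $W_j$ bounds a small Jordan domain $\Delta$, whose image under $f_{g^j(x)}$ is small. By the argument principle this image lies in $W_{j+1}$, so $\Delta\subset W_j$. Downward induction gives (ii).

For (iii), let $\psi:\DD\to T_z^{-1}(W(\rho))$ be a Riemann map with $\psi(0)=0$. By Koebe's theorem, $|\psi'(0)|\le4r$. The map $\rho^{-1}T_p^{-1}\circ f_x^n\circ T_z\circ\psi$ is a Blaschke product of degree at most $N$ that vanishes at $0$. The set where its modulus is less than $\rho'/\rho$ is covered by $N$ pseudo-hyperbolic disks of radius $(\rho'/\rho)^{1/N}$. So the component of this set containing $0$ shrinks to $0$ uniformly as $\rho'\to0$. The Koebe distortion theorem gives (iii).
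\end{proof}

The following lemma is due to Sumi under condition (C1) (\cite[Theorem 2.14]{S1}). We follow his method of compositions converging to the identity.

\begin{lem}\label{cont}
If $f$ is semi-hyperbolic, then $x\mapsto J_x$ is continuous.
\end{lem}

\begin{proof}
Suppose that $(x,z)\in\tilde J$ but $z\notin J_x$. By Lemma~\ref{distort}(i), the images under $f_x^n$ of any fixed neighborhood of $z$ contain disks of a fixed size. So there are $n_1<n_2<\cdots$ such that $f_x^{n_j}$ converges near $z$ to a non-constant map and $y_j=g^{n_j}(x)\to y$. The maps $S_j=f_{y_j}^{n_{j+1}-n_j}$ then converge to the identity on some disk.

Let $\Omega$ be the largest open set on which $S_j\to\mathrm{id}$ locally uniformly. We show that $(S_j)$ is normal near every $w\in\overline\Omega$. Then $\Omega$ is closed by the identity theorem, so $\Omega=\CCI$. This is impossible, since $\deg S_j\ge2$.

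If $(y,w)\notin\tilde J$, then on a fixed neighborhood of $w$ the map $S_j$ omits $J_{y_{j+1}}$ for large $j$. By (P4) and Montel's theorem, $(S_j)$ is normal there.

If $(y,w)\in\tilde J$, take $v\in\Omega$ very close to $w$, so that $w\in B(v,\rho/2)$ and Lemma~\ref{distort} applies at $S_j(v)$ for large $j$. Let $W_j$ be the component of $S_j^{-1}(B(S_j(v),\rho))$ containing $v$, and let $\psi_j:\DD\to W_j$ be a Riemann map with $\psi_j(0)=v$. Every subsequence has a further subsequence along which $\psi_j\to\psi$ and $S_j\circ\psi_j\to\chi$.

In suitable charts, the $S_j\circ\psi_j$ are Blaschke products of bounded degree fixing $0$. Hence $\chi(\DD)=B(v,\rho)$. Since $v\in\Omega$, we have $\chi=\psi$ near $0$, and so on $\DD$. By Hurwitz's theorem, $B(v,\rho/2)\subset W_j$ for all large $j$. Thus $(S_j)$ is normal on $B(v,\rho/2)$.
\end{proof}

\subsection{Construction of carrots}

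For polynomial maps we replace $T_z$ by the translation $\zeta\mapsto z+\zeta$, and $B(z,r)$ by $D(z,r)$. Since $J_x\subset D(0,R)$, this changes only the constants in Theorem~\ref{porosity} and in (P4). Lemmas~\ref{normal} and \ref{family} hold with the same proofs, and by Hurwitz's theorem the limit functions have no poles. In the situation of Lemma~\ref{family}, part (i) gives
\begin{equation}\label{shrink}
\dist(f_x^n(w),J_{g^n(x)})<a\ \Longrightarrow\ |w-z|<r_n(z)\le\epsilon_n\ \text{ for some }z\in J_x .
\end{equation}

\begin{df}
Let $K\subset\CC$ be non-empty and compact, and let $\delta=\dist(\cdot,K)$. A {\bf $c$-path} from $w$ is a $1$-Lipschitz curve $\gamma:[0,\infty)\to\CC$ with $\gamma(0)=w$ and $\delta(\gamma(t))\ge t/c$. An {\bf $L$-step} at $w\notin K$ is a curve from $w$, of length at most $L\delta(w)$, on which $\delta\ge\delta(w)/L$, and at whose endpoint $\delta\ge2\delta(w)$. Unless stated otherwise, $K=K_x$.
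\end{df}

A $c$-path from $w$ gives a $c$-carrot in $A_x$ with vertex $w$. Both notions are invariant under complex affine maps. By the Arzel\`a--Ascoli theorem, they pass to limits of $K$ and $w$.

\begin{lem}\label{geom}
\begin{enumerate}
\item[(i)] A concatenation of $L$-steps, parameterized by length, satisfies $\delta(\gamma(t))\ge t/(2L^2)$.
\item[(ii)] If $A_x$ is $c$-John, there is a $c'$-path from each point of $\overline{A_x}\cap\CC$, where $c'=c'(c)$.
\item[(iii)] Let $\gamma:[0,T]\to\CC$ be $1$-Lipschitz, with $\delta_x(\gamma(t))\ge t/c$ and $G_x(\gamma(T))\ge\eta>0$. Then $\gamma$ extends to a $c'$-path, where $c'=c'(f,c,\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\delta$ at least doubles with each step, the length up to the end of a step starting at $w$ is at most $2L\delta(w)$. This gives (i).

Let $S$ be connected, with $\diam S\le Ms$ and $\delta\ge s$ on $S$. Then any two points of $S$ are joined by a polygon of length at most $C(M)s$ on which $\delta\ge s/2$: take the intermediate vertices from a maximal $s/8$-separated subset of $S$.

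For (ii), let $w\in A_x\cap\CC$, and follow its carrot until $|\zeta-w|$ first equals $2c\delta(w)$. On this arc $\delta\ge\delta(w)/(c+1)$, and at its end $\delta\ge2\delta(w)$. Replacing the arc by a polygon, we get an $L(c)$-step. Now concatenate infinitely many steps. For boundary points, take limits.

For (iii), put $w=\gamma(T)$. Then $T\le c(|w|+R)$. If $|w|\ge2R$, continue radially. Otherwise, note that the component of $\{G_x>\eta/2\}$ containing $w$ is unbounded by the maximum principle. On it, $\delta_x$ is bounded below in terms of $\eta$, by the continuity of $G$. So we reach the circle $|\zeta|=2R$ by a polygon of bounded length on which $\delta_x$ is bounded below, and then continue radially.
\end{proof}

\begin{prop}\label{pairs}
Let $f$ be a fibered polynomial map satisfying (2) of Theorem~\ref{porosity}. Fix $\eta$ with
\[
0<\eta<\eta_0:=\inf_{y\in X,\ p\in J_y}\ \max_{\overline D(p,a/2)}G_y .
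\]
Call $(w,z)$ an {\bf $n$-pair} over $x$ if $z\in J_x$, $|w-z|\le r_n(z)$ and $d_n(x)G_x(w)\ge\eta$. Then there is $c=c(f,\eta)$ such that, for every $n$-pair $(w,z)$, there is a $c$-path from $w$. There is also a $c$-path from every point of $J_x$.
\end{prop}

\begin{proof}
The set $\{(y,p)\mid p\in J_y\}$ is compact by (\ref{mass}), so $\eta_0>0$. The functions $G_{g^n(x)}\circ\Phi_{x,z,n}$ are uniformly equicontinuous on $D(0,2)$. Hence
\begin{equation}\label{size}
\delta_x(w)\asymp r_n(z)\quad\text{for every $n$-pair }(w,z).
\end{equation}

{\bf Claim 1:} There is $L$ such that, for each $(n+1)$-pair $(w,z)$, there are an $n$-pair $(w',z')$ and a curve from $w$ to $w'$ of length at most $Lr_n(z)$ on which $\delta_x\ge r_n(z)/L$.

Suppose that the claim fails with $L=k$ for data $x_k,n_k,w_k,z_k$. We may assume that $\Phi_k=\Phi_{x_k,z_k,n_k}$ converges to a non-constant entire function $E$, that $y_k=g^{n_k}(x_k)\to y$, and that $(w_k-z_k)/r_{n_k}(z_k)\to\zeta$. Then $E(0)\in J_y$ and $G_y(E(\zeta))\ge\eta/d_*$.

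Iversen's theorem \cite{I} says that a non-constant entire function maps each component of the preimage of a domain onto a dense subset of that domain. The open set $O=\{G_y>\eta\}\cap D(E(0),a)$ is not empty. So a polygon in $E^{-1}(A_y)$ joins $\zeta$ to a point $\zeta'$ with $E(\zeta')\in O$.

For large $k$, the function $G_{y_k}\circ\Phi_k$ is positive on a fixed neighborhood of this polygon and exceeds $\eta$ at $\zeta'$. Also $|\Phi_k(\zeta')-\Phi_k(0)|<a$. By (\ref{shrink}), the point $w'=z_k+r_{n_k}(z_k)\zeta'$ is the first member of an $n_k$-pair. This contradicts the choice of the data and proves the claim.

Starting from an $n$-pair $(w_n,z_n)$, Claim 1 gives $j$-pairs $(w_j,z_j)$ for $j=n,\dots,0$. Put $t_j=r_j(z_j)$. By (\ref{size}) and Lemma~\ref{family}(ii), we have $t_{j-1}\asymp t_j$ and $|z_{j-1}-z_j|\le Ct_j$. The curve from $w_j$ to $w_{j-1}$ has length at most $Ct_j$, and $\delta_x\ge t_j/C$ on it.

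{\bf Claim 2:} $\sum_{j=i}^nt_j\le Ct_i$ for $0\le i\le n$.

Let $M=\max_{i\le l\le n}t_l$. For $i\le j\le n$, we have $\overline D(z_i,t_i)\subset D(z_j,C(j-i+1)M)$. By (\ref{half}) and doubling, there is $\beta>0$ with
\[
\frac1{d_i(x)}\le C\Bigl(\frac{(j-i+1)M}{t_j}\Bigr)^{\beta}\frac1{d_j(x)} .
\]
Thus $t_j\le C(j-i+1)2^{-(j-i)/\beta}M$. For an index with $t_j=M$, this bounds $j-i$. Hence $M\le Ct_i$, and summation gives the claim.

By Claim 2, the concatenated curve from $w_n$ to $w_0$, parameterized by length, satisfies $\delta_x(\gamma(t))\ge t/C$. Since $G_x(w_0)\ge\eta$, Lemma~\ref{geom}(iii) extends it to a $c$-path.

Finally, let $z\in J_x$. By Lemma~\ref{family}(i) and $\eta<\eta_0$, there is an $n$-pair $(w^{(n)},z)$ for every $n$. As $w^{(n)}\to z$, a limit of the $c$-paths from $w^{(n)}$ is a $c$-path from $z$.
\end{proof}

\subsection{Proofs of results on fibered rational maps}

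\noindent{\bf Proof of Theorem~\ref{porosity}.}
(1)$\Rightarrow$(2). Let $z\in J_x$ and $r>0$. Take the least $n\ge0$ with $d_n(x)\mu_x(B(z,r))\ge1$. This quantity is at most $d_*$. By Lemma~\ref{distort}(ii), $B(z,r)\not\subset W(\rho)$, and so $W(\rho')\subset B(z,r/2)$. Therefore
\[
d_n(x)\mu_x(B(z,r/2))\ge\mu_{g^n(x)}(B(f_x^n(z),\rho')).
\]
The right side is bounded below by Lemma~\ref{cont} and (P2). This gives (2).

(2)$\Rightarrow$(1). By (\ref{mass}), $x\mapsto J_x$ is continuous. If $(y,p)\in\tilde J$ and $y'$ is near $y$, then $B(p,a/2)\subset B(p',a)$ for some $p'\in J_{y'}$. Now apply Lemma~\ref{family}(i).

(2)$\Rightarrow$(3). We already have (\ref{mass}). If $z$ were an interior point of $J_x$, a limit of $\Phi_{x,z,n}$ as $n\to\infty$ would map $\CC$ into some $J_y$. This would force $J_y=\CCI$. So all the Julia sets are nowhere dense.

By Lemma~\ref{family}(ii), it suffices to check porosity at the radii $r_n(z)$. Suppose that it fails along a sequence, with $\Phi_k=\Phi_{x_k,z_k,n_k}\to E$ and $y_k=g^{n_k}(x_k)\to y$. Choose a closed disk $\Delta\subset\DD$ with $E(\Delta)\cap J_y=\emptyset$. Then $\Phi_k(\Delta)\cap J_{y_k}=\emptyset$ for large $k$, a contradiction.

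(3)$\Rightarrow$(2). Again $x\mapsto J_x$ is continuous.

{\bf Claim 1:} There is $N=N(\kappa,\lambda)$ with the following property. If maps $\Phi_k$ as in Lemma~\ref{normal}, with $r_k\le1$, converge on $D(0,2)$ to a non-constant $E$, then the local degree $q$ of $E$ at $0$ is at most $N$.

Let $g^{n_k}(x_k)\to y$, so that $p=E(0)\in J_y$. By (P2) and Hurwitz's theorem, porosity passes to the limit. That is, for some $\kappa'=\kappa'(\kappa)\in(0,1)$ and each $t\in(0,1)$, there is $\zeta_t\in\overline\DD$ with
\[
E(D(t\zeta_t,\kappa't))\cap J_y=\emptyset .
\]
In particular $|\zeta_t|\ge\kappa'$. Let $t\to0$ along a sequence with $\zeta_t\to\zeta_*$. For some $e_0\ne0$, we have $T_p^{-1}(E(t\zeta))/(e_0t^q)\to\zeta^q$.

The disk $D(\zeta_*,\kappa')$ contains $\zeta_*\exp D(0,\kappa'/2)$. If $q\kappa'/2>\pi+\log(1/\lambda)$, its image under $\zeta^q$ contains the closed annulus $\lambda|\zeta_*|^q\le|w|\le|\zeta_*|^q$. For small $t$, the set $E(D(t\zeta_t,\kappa't))$ then contains $\overline B(p,s)\setminus B(p,\lambda s)$ with $s=|e_0||t\zeta_*|^q$. This contradicts (P4) and proves the claim.

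We now select scales in the manner of P\'olya peaks. Put $\beta=N\alpha+1$. For $z\in J_x$ and $j\ge0$, let $m_j=2^{j\beta}\mu_x(B(z,2^{-j}))$. Call $j$ a \emph{record} if $m_j\ge m_i$ for $0\le i\le j$. Thus $0$ is a record.

{\bf Claim 2:} There is $\ell$, independent of $x$ and $z$, such that each record $j$ is followed by a record in $(j,j+\ell]$.

Otherwise, take $x_k,z_k$ and records $j_k$ with no record in $(j_k,j_k+k]$, and put $r_k=2^{-j_k}$. Then
\[
\mu_{x_k}(B(z_k,2r_k))\le\max(2^\beta,1/b)\,\mu_{x_k}(B(z_k,r_k)).
\]
Choose $n_k$ with $1\le d_{n_k}(x_k)\mu_{x_k}(B(z_k,r_k))\le d_*$. By Lemma~\ref{normal}, we may assume that $\Phi_k\to E$ on $D(0,2)$ with $E$ non-constant, and that $g^{n_k}(x_k)\to y$. The absence of records and (P3) give
\[
E^*\mu_y(D(0,t))\le d_*t^\beta\qquad(t=2^{-i},\ i\ge1).
\]
By Claim 1, $E(D(0,t))\supset B(E(0),c_Et^N)$ for some $c_E>0$ and all small $t$. So (\ref{mass}) gives $E^*\mu_y(D(0,t))\ge bc_E^\alpha t^{N\alpha}$. This contradicts $\beta>N\alpha$.

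Now every $j\ge0$ is followed by a record $j'\in(j,j+\ell]$, and so
\[
\mu_x(B(z,2^{-j-1}))\ge\mu_x(B(z,2^{-j'}))\ge2^{-\ell\beta}\mu_x(B(z,2^{-j})).
\]
Large radii are covered by (\ref{mass}). This proves (2).\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{carrot}.}
If $f$ is semi-hyperbolic, Theorem~\ref{porosity} and Proposition~\ref{pairs} give a $c$-path $\gamma_z$ from every $z\in J_x$. This provides the carrots.

Let $V$ be the union of $\CCI\setminus\overline D(0,R)$ and all the disks $D(\gamma_z(t),t/c)$. From a point of such a disk, go straight to the center and then follow $\gamma_z$. This shows that $V$ is a John domain. Moreover $V\subset A_x$ and $J_x\subset\partial V$. Boundaries of John domains are holomorphically removable, by a theorem of Jones (see \cite{JS}). Hence so is $J_x$.

Conversely, suppose that the carrots exist. Then the $J_x$ are uniformly porous. Let $z\in J_x$ and $0<r\le1$. The curve of the carrot at $z$ contains an arc crossing the annulus $r\le|\zeta-z|\le3R$. This arc is covered by at most $C(1+\log(1/r))$ disks whose doubles lie in $A_x$. Harnack's inequality gives uniform $b_1,\alpha>0$ and a point $w$ with $|w-z|=r$ and $G_x(w)\ge b_1r^\alpha$.

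Let $n$ be the largest integer with $d_n(x)\mu_x(D(z,2r))\le1$. By Lemma~\ref{normal}, $|f_x^n(w)|$ is uniformly bounded. Therefore
\[
b_1r^\alpha\le G_x(w)\le C/d_n(x)\le Cd_*\mu_x(D(z,2r)).
\]
Thus (3) of Theorem~\ref{porosity} holds, and $f$ is semi-hyperbolic.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{john}.}
(1)$\Rightarrow$(2). By Lemma~\ref{geom}(ii) and Theorem~\ref{carrot}, $f$ is semi-hyperbolic. The map $x\mapsto K_x$ is upper semicontinuous, because $G$ is continuous. If it is not continuous, there are $x_k\to x$, $w\in K_x$ and $s>0$ with $\delta_{x_k}(w)\ge s$. Take a limit $\gamma$ of $c'$-paths from $w$ in $A_{x_k}$. By (P2), $\dist(\gamma(t),J_x)\ge\max(s-t,t/c')>0$. So $\gamma$ joins $w$ to $\infty$ without meeting $\partial K_x$, which is impossible.

(2)$\Rightarrow$(3). If $v\in K_x$, then $\dist(v_k,J_{x_k})=\delta_{x_k}(v_k)\to0$. By Lemma~\ref{cont}, $v\in J_x$.

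(3)$\Rightarrow$(1). We first show the following.

{\bf Claim:} For each $s>0$, we have $\inf\{G_x(w)\mid x\in X,\ \delta_x(w)\ge s\}>0$.

Suppose that $\delta_{x_k}(w_k)\ge s$ and $G_{x_k}(w_k)\to0$. Fix $n$ with $(16R/a)^2\epsilon_n<s$. Put $y_k=g^n(x_k)$, $p_k=f_{x_k}^n(w_k)$ and $t_k=\delta_{y_k}(p_k)$. By (\ref{shrink}), $t_k\ge a$. Since $G_{y_k}(p_k)\to0$, we have $t_k\le2R$ for large $k$. By Harnack's inequality, $G_{y_k}\to0$ uniformly on $D_k=D(p_k,t_k-a/4)$.

Suppose that $D_k$ contains a critical value of $f_{x_k}^n$ for infinitely many $k$. Then, for some $j<n$, there are critical points $v_k$ of $f_{g^j(x_k)}$ that land in $D_k$ after $n-j$ steps. They escape. For a limit $(x',v)$ of $(g^j(x_k),v_k)$, we have $G_{x'}(v)=0$. By (P2), $f_{x'}^{n-j}(v)$ is at distance at least $a/4$ from the Julia set. So $v\in\Int K_{x'}$, contrary to (3).

Hence, for large $k$, there is an inverse branch $\psi:D_k\to A_{x_k}$ of $f_{x_k}^n$ with $\psi(p_k)=w_k$. Choose $p'$ with $|p'-p_k|=t_k-a/2$ and $\dist(p',J_{y_k})=a/2$. By (\ref{shrink}), $|\psi(p')-z|<\epsilon_n$ for some $z\in J_{x_k}$. By Koebe's theorem, a zero-free univalent function $h$ on $\DD$ satisfies $|h(0)|\le\bigl(\frac{1+|\xi|}{1-|\xi|}\bigr)^2|h(\xi)|$. Applied to $\psi-z$, this gives $s\le|w_k-z|\le(16R/a)^2\epsilon_n$. This contradiction proves the claim.

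Let $w\in A_x\cap\CC$, and let $z$ be a nearest point of $J_x$. If $|w-z|>r_0(z)$, then $\delta_x(w)\ge\theta$. The claim and Lemma~\ref{geom}(iii) then give a uniform $c$-path from $w$.

Otherwise $r_{n+1}(z)<|w-z|\le r_n(z)$ for some $n$. With $\zeta=(w-z)/r_n(z)$, the map $\Phi_{x,z,n}$ sends $D(\zeta,\theta)$ into $A_{g^n(x)}$. These maps form a normal family without constant limits, so the image contains a disk of fixed radius about $f_x^n(w)$. By the claim, $d_n(x)G_x(w)\ge\eta$ for a uniform $\eta\in(0,\eta_0)$. So $(w,z)$ is an $n$-pair, and Proposition~\ref{pairs} applies.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{single}.}
One direction is immediate. Suppose that $A_{x_0}$ is John. We prove that the $A_y$, $y\in X_0$, are uniformly John. Write $x_n=g^n(x_0)$, and abbreviate $K_{x_n}$, $J_{x_n}$, $\delta_{x_n}$ to $K_n$, $J_n$, $\delta_n$.

{\bf Claim 1:} There are $s_1>0$ and $L$ such that, for all $n$, there is an $L$-step for $K_n$ at each $w$ with $0<\delta_n(w)<s_1$.

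Precompose the polynomial $f_{x_0}^n$ with an affine map, so that the resulting map $E_n$ has spherical derivative at most $1$, with equality at $0$. The $E_n$ form a normal family whose limits are non-constant entire functions with bounded spherical derivative. By the theorem of Clunie and Hayman \cite{CH}, such functions are of exponential type. The set $E_n^{-1}(K_n)$ is an affine image of $K_0$. So, for a fixed $c$, it admits $c$-paths from all points in the closure of its complement.

Suppose that the claim fails. Then there are $w_k$ with $0<t_k=\delta_{n_k}(w_k)\to0$ at which there is no $k$-step. We may assume that $w_k\to p$, $E_{n_k}\to E$ and $J_{n_k}\to\hat J$. Note that $p\in\hat J$.

We first show that $p\in E(\CC)$. If not, $E=p+e^l$ with $l$ affine and non-constant. The set $\hat J$ inherits (P4), and the exponential is periodic. Hence there are a half-plane $\Pi$ and $R_1>0$ such that every disk of radius $R_1$ in $\Pi$ meets $E^{-1}(\hat J)$. Choose $\zeta\in E^{-1}(\hat J)$ with $D(\zeta,2cR_1)\subset\Pi$. By Hurwitz's theorem, $\zeta$ is a limit of points of $E_{n_k}^{-1}(J_{n_k})$. Let $\gamma$ be a limit of $c$-paths from these points. Then $D(\gamma(cR_1),R_1)$ lies in $\Pi$ and, again by Hurwitz's theorem, misses $E^{-1}(\hat J)$. This is a contradiction.

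Thus $w_k=E_{n_k}(\zeta_k)$ with $\zeta_k\to\zeta\in\CC$. Let $q$ be the local degree of $E$ at $\zeta$, and let $e_{k,j}$ be the Taylor coefficients of $E_{n_k}$ at $\zeta_k$. They are uniformly bounded, and $|e_{k,q}|$ is bounded below. Define $\tau_k>0$ by $\max_{1\le j\le q}|e_{k,j}|\tau_k^j=t_k$. Then $\tau_k^q\le Ct_k$. Hence the terms of order above $q$ vanish in the limit, and
\[
P_k(\xi)=\bigl(E_{n_k}(\zeta_k+\tau_k\xi)-w_k\bigr)/t_k
\]
converges along a subsequence to a non-constant polynomial $P$ with $P(0)=0$.

Let $K^*$ be the finite part of a Hausdorff limit in $\CCI$ of the sets $K_k^*=(K_{n_k}-w_k)/t_k$. Then $\dist(0,K^*)=1$. Each $P_k^{-1}(K_k^*)$ is an affine image of $K_0$, so it admits a $c$-path from $0$. A limit $\gamma$ of these paths satisfies
\[
P(D(\gamma(t),t/c))\cap K^*=\emptyset\qquad(t>0).
\]
Since $P$ is a polynomial, for large $T$ the set $P(D(\gamma(T),T/c))$ contains $D(P(\gamma(T)),3)$. So $P\circ\gamma|_{[0,T]}$ is a rectifiable curve from $0$ that avoids $K^*$ and ends at distance at least $3$ from it. Scaling back gives a $k$-step at $w_k$ for large $k$. This proves Claim 1.

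It remains to bound $G_{x_n}$ below where $\delta_n\ge s_1$. Let $\Lambda$ be the compact set of limit points $(y,\hat K)$ of the sequence $(x_n,K_n)$, with the Hausdorff metric in the second factor. For such a pair, $J_y\subset\hat K\subset K_y$. The map
\[
\sigma(y,\hat K)=(g(y),f_y(\hat K))
\]
is continuous and maps $\Lambda$ onto itself. By Hurwitz's theorem, $f_y^{-1}(f_y(\hat K))=\hat K$.

One component of $\CC\setminus\hat K$ is $A_y\cap\CC$. We call the others \emph{lakes}; their union is $K_y\setminus\hat K$. The components of the preimage of a lake are lakes. Let $\cZ$ be the set of pairs that have a lake, and let $Z$ be its projection to $X$. Then $\sigma^{-1}(\cZ)=\cZ$ and $g(Z)\subset Z$.

Claim 1 passes to the limit sets $\hat K$. By concatenating steps, we see that \emph{every lake contains a disk of radius $s_1$}. Hence $\cZ$ and $Z$ are compact, and no pair has more than $(R/s_1)^2$ lakes.

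{\bf Claim 2:} If $U$ is a lake of $\sigma(y',\hat K')$, then each finite critical value of $f_{y'}$ is surrounded by a Jordan curve in $U$. Moreover, $K_y$ is connected for each $y\in Z$.

Let $\hat U$ be the union of the insides of the Jordan curves in $U$. It is a simply connected domain containing $U$. If it omits a finite critical value, then $f_{y'}^{-1}(\hat U)$ has at least two components, by the Riemann--Hurwitz formula. By the same formula, the preimage of $m$ disjoint simply connected plane domains under a polynomial of degree $d\ge2$ consists of at least $dm-(d-1)\ge2m-1$ such domains. Along a backward $\sigma$-orbit, the number of components of the preimage of $\hat U$ therefore tends to infinity. Each of them contains a lake, which is a contradiction.

For $y\in Z$, the maximum principle now shows that all finite critical values of $f_y^n$ lie in $K_{g^n(y)}$. So the nested compact sets $(f_y^n)^{-1}(\overline D(0,R))$ are connected, and so is their intersection $K_y$.

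{\bf Claim 3:} The domains $A_y$, $y\in Z$, are uniformly John.

On $A_y$ we have $\dist(\cdot,\hat K)=\delta_y$, so there are $L$-steps for $K_y$ wherever $0<\delta_y<s_1$. By Lemma~\ref{geom}(i) and (iii), it suffices to bound $G_y$ below on $\{\delta_y\ge s_1\}$, uniformly for $y\in Z$.

Suppose that $(y_i,\hat K_i)\in\cZ$, $\delta_{y_i}(w_i)\ge s_1$ and $G_{y_i}(w_i)\to0$. Choose $\sigma$-preimages $(y_i',\hat K_i')$ and finite critical values $v_i$ of $f_{y_i'}$. By Claim 2, $v_i\in K_{y_i}$. Assume that all these data converge, and drop the index for the limits. Then $w$ lies in a lake $U$ of $(y,\hat K)$, and a Jordan curve $S\subset U$ surrounds $v$.

Join $S$ to $w$ by a curve in $U$. For large $i$, a connected neighborhood of the resulting compact set contains $w_i$ and avoids $\hat K_i\supset J_{y_i}$. Hence $S\subset A_{y_i}$. A point of $K_y$ of largest modulus belongs to $J_y$ and lies outside $S$. By (P2), $K_{y_i}$ has a point outside $S$. But $v_i$ is inside $S$, which contradicts the connectedness of $K_{y_i}$.

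{\bf Claim 4:} $\cZ$ is empty.

Suppose not. We apply Theorem~\ref{john} over $Z$. The restriction of $f$ is semi-hyperbolic, and both $J_y$ and $K_y$ are continuous on $Z$. Take $a\le s_1$ for which (\ref{shrink}) holds over $Z$, and $m\ge1$ with $\epsilon_m<a/2$ over $Z$. For $y\in Z$, put
\[
H_y=\{w\in K_y\mid\dist(w,J_y)\ge a/2\}.
\]
Then (\ref{shrink}) gives
\begin{equation}\label{trap}
\dist(f_y^m(w),J_{g^m(y)})\ge a\qquad(w\in H_y).
\end{equation}

Let $I$ be the set of $n$ for which $(x_n,K_n)$ is within $s_1/2$ of $\cZ$ in the maximum metric. For $n\in I$, choose a nearest pair $(y^n,\hat K^n)\in\cZ$ and a point $w^n\in K_{y^n}$ with $\dist(w^n,\hat K^n)\ge s_1$. Then $w^n\in H_{y^n}$ and $\delta_n(w^n)\ge s_1/2$. Hence
\[
M_n:=\max_{H_{y^n}}G_{x_n}>0 .
\]
Along a subsequence for which $(x_n,K_n)$ tends to a point of $\cZ$, we have $M_n\to0$ by the continuity of $G$. So there are $n_k\in I$ with $n_k\to\infty$, $M_{n_k}\to0$, and
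\begin{equation}\label{minimal}
M_{n_k}\le M_j\qquad(j\in I,\ j\le n_k).
\end{equation}

We may assume that $(x_{n_k-m},K_{n_k-m})\to(y',\hat K')$. Then $(x_{n_k},K_{n_k})$ tends to $(y,\hat K)=\sigma^m(y',\hat K')$. A limit of the points $w^{n_k}$ lies in $K_y\setminus\hat K$, so both pairs belong to $\cZ$. Consequently $n_k-m\in I$ for large $k$, $y^{n_k-m}\to y'$, and $y^{n_k}\to y$.

Let $w_k$ be a point where the maximum $M_{n_k-m}$ is attained, with $w_k\to w\in H_{y'}$. The points $p_k=f^m_{x_{n_k-m}}(w_k)$ converge to $f^m_{y'}(w)\in K_y$. By (\ref{trap}) and the continuity on $Z$, we have $\dist(p_k,J_{y^{n_k}})>a/2$ for large $k$, while $\dist(p_k,K_{y^{n_k}})\to0$. These two distances agree outside $K_{y^{n_k}}$, so $p_k\in H_{y^{n_k}}$. Therefore
\[
M_{n_k}\ge G_{x_{n_k}}(p_k)\ge2^mM_{n_k-m}.
\]
This contradicts (\ref{minimal}) and proves Claim 4.

It follows that $\inf\{G_{x_n}(w)\mid n\ge0,\ \delta_n(w)\ge s_1\}>0$. Indeed, the infimum is positive for each fixed $n$, and values tending to $0$ as $n\to\infty$ would produce a lake. Claim 1 and Lemma~\ref{geom} now give $c'$-paths from all finite points of all $A_{x_n}$, with one constant $c'$.

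Finally, let $y=\lim x_{n_k}$ and $w\in A_y\cap\CC$. Then $w\in A_{x_{n_k}}$ for large $k$. By (P2), a limit $\gamma$ of the $c'$-paths from $w$ satisfies $\dist(\gamma(t),J_y)\ge t/c'$. So it stays in $A_y$ and is a $c'$-path. Thus $A_y$ is $c'$-John for every $y\in X_0$.\qed

\subsection{Proofs of results on polynomial semigroups}

\noindent{\bf Proof of Corollary~\ref{dich}.}
If $A_x$ is John for one $x$ with dense orbit, Theorem~\ref{single} gives the first alternative. A sequence of independent terms with support $\Gamma$ almost surely has dense orbit.\qed

\medskip
\noindent{\bf Verification of Example~\ref{example}.}
Both generators satisfy $|h_i(z)|\ge\frac32|z|$ for $|z|\ge4$. Also $h_1(\DD)=\DD$ and $h_2(\DD)\subset\{|z|>9\}$. So every $J_x$ lies in the annulus $1\le|z|\le4$. The finite critical values of all compositions lie in $\{0\}\cup\{|z|\ge10\}$. Hence the map is hyperbolic; in particular, it is semi-hyperbolic with $N=1$. The only critical points are $0$ and $\infty$, so hypothesis (b) holds.

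If $x$ begins with $k$ copies of $h_1$ followed by $h_2$, then $0\in A_x$. The set $J_x$ is the preimage under $z^{2^k}$ of a non-empty subset of the annulus. So each point of the unit circle is within $7\cdot2^{-k}$ of $J_x$. Every curve from $0$ to $\infty$ meets this circle, and thus the John constant of $A_x$ is at least $2^k/7$.

Finally, $0\in A_y$ unless $y=(h_1,h_1,\dots)$, in which case $0\in\Int K_y$. So condition (3) of Theorem~\ref{john} fails over the orbit closure of $x$ exactly when $(h_1,h_1,\dots)$ is a non-isolated point of that closure. This happens exactly when the maximal finite blocks of $h_1$'s in $x$ have unbounded length. Theorem~\ref{single} completes the verification.\qed

\end{document}
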